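\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\FPP}{\operatorname{FPP}}
\newcommand{\CFPP}{\operatorname{CFPP}}
\newcommand{\geo}{\operatorname{Geo}}
\newcommand{\RPP}{\operatorname{RPP}}
\newcommand{\DRPP}{\operatorname{DRPP}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{A First-Moment Proof of the Fractional Poisson Trichotomy\\ for Rare Events in Infinite Ergodic Theory}
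\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Liverani--Saussol--Vaienti maps with an infinite invariant measure, Bansard-Tresse found the limit of the process of visits to shrinking cylinders around every point of $(0,1]$. It is a fractional Poisson process, a compound one, or a thinned renewal process. We give a short proof of this trichotomy. An elementary distortion bound reduces it to computing one discounted expected number of visits, and the three cases are three values of that expectation. The barely infinite case needs no separate argument. The telescoping identity behind the reduction also gives short proofs of the accompanying abstract theorems.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $T$ preserve a $\sigma$-finite measure $\mu$, and let $(B_n)$ be sets with $\mu(B_n)\to0$. The times $r_{B_n}^{(1)}<r_{B_n}^{(2)}<\cdots$ at which an orbit visits $B_n$ form, after scaling by a function $\gamma$, the \emph{rare event point process} (REPP)
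\[
N_{B_n}^\gamma:=\sum_{j\ge1}\delta_{\gamma(\mu(B_n))\,r_{B_n}^{(j)}}.
\]
It is called a \emph{return} REPP if the orbit starts from the normalized restriction of $\mu$ to $B_n$, and a \emph{hitting} REPP if it starts from a fixed probability $\nu\ll\mu$.

For finite $\mu$, hitting and return limits determine each other \cite{HLV05,Zwe16}, and one expects compound Poisson limits at periodic points and Poisson limits elsewhere. See \cite{FFTV16} for intermittent maps. For infinite $\mu$, non-exponential waiting times were found in \cite{BZ01,Zwe08,PSZ17,RZ20}. Bansard-Tresse \cite{BT24} then obtained the full limit process at every point of $(0,1]$ for the maps of \cite{LSV99},
\begin{equation}\label{eq:map}
T(x)=\begin{cases}x+2^px^{p+1},&0\le x<1/2,\\ 2x-1,&1/2\le x\le1,\end{cases}
\qquad p=1/\alpha\ge1 .
\end{equation}
Our main purpose is to give a simpler proof of that result, whose precise form is Theorem~\ref{thm:main}.

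\medskip
\noindent\textbf{Theorem A} (\cite[Theorems A, C and D]{BT24}). \textit{Let $B_n$ be the cylinders shrinking to $x\in(0,1]$. The hitting and return REPPs converge, and the hitting limit is
\begin{itemize}[nosep]
\item a compound fractional Poisson process if $x$ is periodic;
\item a thinning and rescaling of an explicit delayed renewal process if $p>1$ and $x$ is a preimage of $0$;
\item a fractional Poisson process in all other cases.
\end{itemize}}

\medskip
The proof has two steps. First, distortion on a small cylinder is close to $1$, so the visits to it nearly form a renewal process. A renewal process is determined by its Green function, which here is
\begin{equation}\label{eq:green}
G_n(s):=\sum_{t\ge0}e^{-s\gamma(\mu(B_n))t}\,\frac{\leb(B_n\cap T^{-t}B_n)}{\leb(B_n)},\qquad s>0.
\end{equation}
Second, we compute this first moment and find
\[
G_n(s)\longrightarrow \frac1\theta+\frac{\Gamma(1+\alpha)}{s^\alpha}\,\E[e^{-sD}].
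\]
The term $1/\theta$ counts visits made before $B_n$ has expanded to the whole interval. It equals $1$ unless $x$ is periodic. The variable $D$ is the rescaled duration of the expansion. It vanishes unless $p>1$ and $x$ is a preimage of $0$.

For comparison, the proof in \cite{BT24} handles points that are not preimages of $0$ through an abstract criterion, which rests on a system of fractional integral equations and is verified using return time statistics of an induced Gibbs--Markov map. For preimages of $0$, it starts from the hitting time theorems of \cite{Zwe08} and \cite{CG93,CI95}, converts their normalizations, and proves a limit theorem for marked point processes. We need none of these steps. The only facts about \eqref{eq:map} that we quote are the classical (F1) and (F2) of Section~\ref{sec:maps}, which \cite{BT24} also uses.

The telescoping identity used in the first step also gives the abstract results of \cite{BT24} (Theorems~\ref{thm:duality} and~\ref{thm:criterion}). The proof of Theorem A does not depend on them.

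\medskip
\noindent\textbf{Theorem B} (\cite[Theorems B and 2.3]{BT24}). \textit{For rare events inside a uniform set with regularly varying normalizing sequence, the hitting and return limits determine each other through an equation whose only fixed point is a fractional Poisson process. Conditions on the short-time behavior of the events ensure convergence to this process or to its compound version.}

\medskip
Several ingredients come from earlier work. Decomposition at the last visit goes back at least to \cite{DE51}, and is used for rare events in \cite{RZ20,BT24}. The passage from a Green function to a waiting time is Feller's renewal equation \cite{Fel49}, and our term $1/\theta$ plays the role of the autocorrelation polynomial of a word \cite{GO81}. Independence of successive gaps is deduced from distortion as in \cite{PSZ17}, an argument that \cite{BT24} uses at preimages of $0$. Our distortion bound is a branchwise version of the invariant cone of \cite{LSV99}. The closest later work is \cite{BT25}, which treats all points of countable Markov shifts by extending the abstract criterion. There the exceptional limits are already described through the time needed to reach a non-rare set, and Pareto laws appear, so we claim no novelty for the delay $D$. Our contribution is the reduction of all cases to a direct evaluation of \eqref{eq:green}.

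Section~\ref{sec:statements} gives the statements. Section~\ref{sec:abstract} contains the identity and the proof of Theorem B. Section~\ref{sec:lsv} proves Theorem A, using only Lemma~\ref{lem:last} from Section~\ref{sec:abstract}. Section~\ref{sec:end} comments on the scope of the method.

\section{Statement of results}\label{sec:statements}

\subsection{Preliminaries}

Throughout, $(X,\mathscr B,\mu,T)$ is conservative, ergodic and measure preserving, $\mu$ is infinite and $\sigma$-finite, and $\widehat T$ is the transfer operator on $L^1(\mu)$. We assume \emph{pointwise dual ergodicity}:
\begin{equation}\label{eq:pde}
\frac1{a(N)}\sum_{t<N}\widehat T^tu\longrightarrow\int u\,\dd\mu\quad\text{a.e., for every }u\in L^1(\mu),
\end{equation}
where $a$ is regularly varying of index $\alpha\in(0,1]$. Fatou's lemma gives $a(N)=o(N)$. A set is \emph{uniform} if \eqref{eq:pde} holds essentially uniformly on it for some probability density $u$.

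The scaling function is $\gamma(y):=1/b(1/y)$, where $b$ is an asymptotic inverse of $a$. Given sets with $0<\mu(B_n)\to0$ and a number $s>0$, we abbreviate
\[
\lambda:=\Gamma(1+\alpha),\qquad \gamma_n:=\gamma(\mu(B_n)),\qquad z_n:=e^{-s\gamma_n}.
\]
Then $\gamma_n\to0$ and
\begin{equation}\label{eq:scale}
\mu(B_n)\,a(t/\gamma_n)\longrightarrow t^\alpha\qquad(t>0).
\end{equation}
By Karamata's Abelian theorem \cite[Corollary 1.7.3]{BGT89}, for numbers $u_t\ge0$ and $c>0$,
\begin{equation}\label{eq:abel}
\sum_{t<N}u_t\sim c\,a(N)\quad\Longrightarrow\quad \mu(B_n)\sum_{t\ge0}z_n^tu_t\longrightarrow c\,\lambda s^{-\alpha}.
\end{equation}
If the hypothesis is uniform in a parameter, so is the conclusion, since $\sum_tz^tu_t=(1-z)\sum_Nz^N\sum_{t\le N}u_t$.

For $\mu(B)>0$, let $r_B:=\min\{t\ge1:T^t\in B\}$ and $T_B:=T^{r_B}$. Put $r_B^{(1)}:=r_B$ and $r_B^{(j+1)}:=r_B+r_B^{(j)}\circ T_B$. We view $\Phi_B:=(r_B^{(j)})_{j\ge1}$ as an element of the compact space $[0,\infty]^{\mathbb N}$. Normalized restrictions are written $\mu_B$ and $\leb_B$. The arrow $\xRightarrow{\nu_n}$ denotes convergence in law under $\nu_n$, and $\xRightarrow{\mathcal L(\mu)}$ denotes convergence in law under every probability $\nu\ll\mu$. Point processes live on $[0,\infty)$, with the vague topology. Null sets are ignored in identities between sets.

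\begin{defn}[Renewal processes]
$\DRPP(V,W)$ is the point process whose first point has the law of $V$ and whose later gaps have the law of $W$, all these variables being independent. We put $\RPP(W):=\DRPP(W,W)$. For a point process $N$, the process $N^{(\beta,c)}$ keeps each point independently with probability $\beta$ and multiplies its position by $c$.
\end{defn}

\begin{defn}[Fractional Poisson processes]
Let $H_\alpha(c)$ have Laplace transform $c/(c+s^\alpha)$. Let $W_{\alpha,\theta}(c)$ be the mixture of $0$ and $H_\alpha(c)$ with weights $1-\theta$ and $\theta$. Then
\[
\FPP_\alpha(c):=\RPP(H_\alpha(c)),\qquad \CFPP_\alpha(c,\geo(\theta)):=\DRPP(H_\alpha(c),W_{\alpha,\theta}(c)).
\]
The second process is the first with independent geometric multiplicities of mean $1/\theta$.
\end{defn}

\begin{rem}\label{rem:pp}
On nondecreasing sequences tending to infinity, the map $(\phi_j)\mapsto\sum_j\delta_{\phi_j}$ is continuous. To prove convergence of a REPP to $\DRPP(V,W)$, with $V,W$ finite and $W\not\equiv0$, it is therefore enough to prove finite-dimensional convergence of the times, or of the gaps.
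\end{rem}

\subsection{Abstract results}

\begin{thm}[{\cite[Theorem 2.1 and Proposition 2.4]{BT24}}]\label{thm:duality}
Let the sets $B_n$ lie in one uniform set, with $0<\mu(B_n)\to0$. Then $\gamma_n\Phi_{B_n}\xRightarrow{\mu_{B_n}}\widetilde\Psi$ for some $\widetilde\Psi$ if and only if $\gamma_n\Phi_{B_n}\xRightarrow{\mathcal L(\mu)}\Psi$ for some $\Psi$. The two laws determine each other. The distribution functions $F^{[d]}$, $\widetilde F^{[d]}$ of their first $d$ coordinates satisfy, for $t\ge0$ and $0=t_1\le t_2\le\dots\le t_d$,
\begin{multline}\label{eq:functional}
F^{[d]}(t+t_1,\dots,t+t_d)\\
=\alpha\int_0^t\Big(\widetilde F^{[d-1]}(y+t_2,\dots,y+t_d)-\widetilde F^{[d]}(y+t_1,\dots,y+t_d)\Big)(t-y)^{\alpha-1}\,\dd y,
\end{multline}
where $\widetilde F^{[0]}=1$. Among laws of nondecreasing sequences, the only fixed point of \eqref{eq:functional} is that of the points of $\FPP_\alpha(\lambda)$.
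\end{thm}

\begin{thm}[{\cite[Theorem 2.3]{BT24}}]\label{thm:criterion}
Let the sets $B_n=U_n\sqcup Q_n$ lie in one uniform set, with $0<\mu(B_n)\to0$, and let $\tau_n:B_n\to\mathbb N$ be measurable. Assume that
\begin{enumerate}[label=\textup{(A\arabic*)},nosep]
\item $\mu(Q_n)/\mu(B_n)\to\theta\in(0,1]$;
\item the densities of $(T^{\tau_n})_*\mu_{Q_n}$ lie in a compact subset of $L^1(\mu)$;
\item $\gamma_n\tau_n\xRightarrow{\mu_{B_n}}0$;
\item $\mu_{Q_n}(r_{B_n}<\tau_n)\to0$;
\item if $\theta<1$, then $\mu_{U_n}(r_{B_n}>\tau_n)\to0$;
\item if $\theta<1$, then $(T_{B_n})_*\mu_{U_n}-\mu_{B_n}\to0$ in total variation.
\end{enumerate}
Then
\begin{equation}\label{eq:compound}
N_{B_n}^\gamma\xRightarrow{\mathcal L(\mu)}\CFPP_\alpha(\theta\lambda,\geo(\theta))
\quad\text{and}\quad
N_{B_n}^\gamma\xRightarrow{\mu_{B_n}}\RPP(W_{\alpha,\theta}(\theta\lambda)).
\end{equation}
For $\theta=1$, both limits are $\FPP_\alpha(\lambda)$.
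\end{thm}

In \cite{BT24}, condition (A6) is stated with the $L^\infty$ distance between the densities on $B_n$, which implies the version above.

\subsection{Rare events for maps with an indifferent fixed point}\label{sec:maps}

Let $T$ be the map \eqref{eq:map}, $\mu$ its absolutely continuous invariant measure, and $Y:=[1/2,1]$. We use two classical facts.
\begin{enumerate}[label=(F\arabic*)]
\item The density $\rho$ of $\mu$ is positive and continuous on $(0,1]$. The system is conservative and ergodic, and \eqref{eq:pde} holds with $a$ regularly varying of index $\alpha=1/p$ \cite{Tha83,Zwe00}.
\item $a(i)\,\mu(Y\cap\{r_Y>i\})\to\kappa:=\sin(\pi\alpha)/(\pi\alpha)$ as $i\to\infty$. In particular $\kappa=0$ when $p=1$.
\end{enumerate}
Fact (F2) is the general wandering rate relation
\[
\sum_{i<N}\mu(Y\cap\{r_Y>i\})\sim\frac{N}{\Gamma(2-\alpha)\Gamma(1+\alpha)\,a(N)}
\]
of \cite[Proposition 3.8.7]{Aar97}, combined with the monotone density theorem \cite[Theorem 1.7.2]{BGT89}.

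Let $v_1:[0,1]\to[0,1/2]$ and $v_2:[0,1]\to Y$ be the inverse branches of $T$. For a word $w=w_0\cdots w_{m-1}$ in the letters $1,2$, put
\[
|w|:=m,\qquad v_w:=v_{w_0}\circ\dots\circ v_{w_{m-1}},\qquad [w]:=v_w([0,1]).
\]
The itinerary $x_0x_1\cdots$ of $x$ has $x_t=2$ if $T^tx\in Y$, and $x_t=1$ otherwise. In this notation the targets of \cite{BT24} around $x\in(0,1]$ are as follows.
\begin{itemize}
\item If $x$ is not a preimage of $0$, its itinerary has infinitely many $2$'s. Then $B_n$ is the element containing $x$ of $\bigvee_{t<n}T^{-t}\xi$, where $\xi=\{[1^j2]:j\ge0\}$. Equivalently, $B_n=[w]$ for the shortest prefix $w$ of the itinerary that has length at least $n$ and ends in $2$.
\item If $x$ is a preimage of $0$, let $k\ge0$ be the integer with $T^kx=1/2$. The itinerary is $\omega111\cdots$, where $|\omega|=k+1$ and $\omega$ ends in $2$. Then $B_n=[\omega1^n]$, which is the component of $T^{-(k+1)}[1^n]$ containing $x$.
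\end{itemize}
In both cases $B_n$ is a cylinder that contains $x$ and shrinks to it.

For $\alpha<1$, put $d_\alpha:=\kappa^{1/\alpha}$ and define two laws by
\begin{equation}\label{eq:J}
\E[e^{-s\mathfrak J_\alpha}]=\Big(e^{-d_\alpha s}+d_\alpha s\int_0^1y^{-\alpha}e^{-d_\alpha sy}\,\dd y\Big)^{-1},\qquad
\E[e^{-s\widetilde{\mathfrak J}_\alpha}]=1-\frac{s^\alpha}{\lambda}\,\E[e^{-s\mathfrak J_\alpha}].
\end{equation}
Their existence will follow from the proof.

\begin{thm}[{\cite[Theorems 2.4, 2.5, 2.7 and 2.9]{BT24}}]\label{thm:main}
Let $p\ge1$, $x\in(0,1]$ and $(B_n)$ be as above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $x$ has prime period $q$, then \eqref{eq:compound} holds with $\theta=1-1/(T^q)'(x)$.
\item If $p>1$ and $T^kx=1/2$, put $\beta:=\rho(x)/\big(\rho(1/2)\,(T^k)'(x)\big)$. Then $0<\beta\le1$, and
\[
N_{B_n}^\gamma\xRightarrow{\mathcal L(\mu)}\DRPP(\mathfrak J_\alpha,\widetilde{\mathfrak J}_\alpha)^{(\beta,\beta^{1/\alpha})},
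\qquad
N_{B_n}^\gamma\xRightarrow{\mu_{B_n}}\RPP(\widetilde{\mathfrak J}_\alpha)^{(\beta,\beta^{1/\alpha})}.
\]
\item In all other cases, both the hitting and the return REPP converge to $\FPP_\alpha(\lambda)$. For $p=1$ this is the Poisson process of rate $1$.
\end{enumerate}
\end{thm}

\section{Hitting and return processes through the last visit}\label{sec:abstract}

\subsection{A telescoping identity}

\begin{lem}\label{lem:last}
Let $\mu(B)>0$ and $0<z<1$. Let $g$ be bounded and measurable, and put $h:=z^{r_B}\,g\circ T_B$. Then
\[
h=\sum_{t\ge1}z^t\,\big(\mathbf 1_B(g-h)\big)\circ T^t\quad\text{a.e.}
\]
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:last})]
Only the times $t=r_B^{(j)}$ contribute. The $j$-th contribution is $z^{r_B^{(j)}}g\circ T_B^j-z^{r_B^{(j+1)}}g\circ T_B^{j+1}$, so the sum telescopes.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $(B_n)$ be as in Theorem~\ref{thm:duality}, let $s>0$, and let $g_n:X\to[0,1]$ be measurable. Put $h_n:=z_n^{r_{B_n}}g_n\circ T_{B_n}$. Uniformly for $u$ in any compact set of probability densities in $L^1(\mu)$,
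\[
\int h_nu\,\dd\mu=\lambda s^{-\alpha}\int(g_n-h_n)\,\dd\mu_{B_n}+o(1).
\]
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:transfer})]
Let $u_0$ be a density for which the set containing the $B_n$ is uniform. It is bounded on that set. By Lemma~\ref{lem:last},
\[
\int h_nu_0\,\dd\mu=\int\Big(\mu(B_n)\sum_{t\ge1}z_n^t\widehat T^tu_0\Big)(g_n-h_n)\,\dd\mu_{B_n},
\]
and \eqref{eq:abel} gives the claim for $u_0$.

To change the density we use asymptotic invariance, as in \cite{Zwe07}. Outside $T^{-1}B_n$ we have $h_n=z_n\,h_n\circ T$. Hence $h_n-h_n\circ T\to0$ weak-$*$ in $L^\infty(\mu)$. Composition with $T$ is weak-$*$ continuous, being the adjoint of $\widehat T$. Every weak-$*$ cluster point of $(h_n)$ is thus invariant, and so constant. By weak-$*$ compactness, $\int h_n(u-u_0)\,\dd\mu\to0$ for every probability density $u$. Since $|h_n|\le1$, the convergence is uniform on compact sets.
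\end{proof}

\subsection{Proofs of Theorems \ref{thm:duality} and \ref{thm:criterion}}

For a finitely supported sequence $\bs=(s_1,s_2,\dots)$ of nonnegative numbers, put $\bs^+:=(s_2,s_3,\dots)$ and $e_\bs(\phi):=\exp(-\sum_js_j\phi_j)$, with $0\cdot\infty=0$. By the Stone--Weierstrass theorem, laws on $[0,\infty]^{\mathbb N}$ converge if and only if the integrals of all the $e_\bs$ converge. Fix any probability density $u$ and set
\[
L_n(\bs):=\int e_\bs(\gamma_n\Phi_{B_n})\,u\,\dd\mu,\qquad
\widetilde L_n(\bs):=\int e_\bs(\gamma_n\Phi_{B_n})\,\dd\mu_{B_n}.
\]
For $\bs\ne0$, apply Lemma~\ref{lem:transfer} with $s:=\sum_js_j$ and $g_n:=e_{\bs^+}(\gamma_n\Phi_{B_n})$. Then $h_n=e_\bs(\gamma_n\Phi_{B_n})$, so
\begin{equation}\label{eq:linear}
L_n(\bs)=\lambda s^{-\alpha}\big(\widetilde L_n(\bs^+)-\widetilde L_n(\bs)\big)+o(1).
\end{equation}

\begin{proof}[Proof (of Theorem \ref{thm:duality})]
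If all $\widetilde L_n(\bs)$ converge, then by \eqref{eq:linear} all $L_n(\bs)$ converge, to limits independent of $u$. The converse follows by induction on the last nonzero index of $\bs$, starting from $\widetilde L_n(0)=1$. In each direction \eqref{eq:linear} determines one limit from the other.

Given $0=t_1\le\dots\le t_d$, put
\[
M(\phi):=\max_{j\le d}(\phi_j-t_j),\qquad M^+(\phi):=\max(0,\phi_1-t_2,\dots,\phi_{d-1}-t_d).
\]
For finite $\phi_1$ we have $M(\phi)=\phi_1+M^+(\phi_2-\phi_1,\phi_3-\phi_1,\dots)$. Thus Lemma~\ref{lem:transfer} with $g_n=\exp(-sM^+(\gamma_n\Phi_{B_n}))$ gives in the limit
\begin{equation}\label{eq:max}
\E[e^{-sM(\Psi)}]=\lambda s^{-\alpha}\big(\E[e^{-sM^+(\widetilde\Psi)}]-\E[e^{-sM(\widetilde\Psi)}]\big).
\end{equation}
Divided by $s$, this is the Laplace transform in $t$ of \eqref{eq:functional}, because $\alpha t^{\alpha-1}$ has transform $\lambda s^{-\alpha}$. Both sides of \eqref{eq:functional} are right-continuous in $t$, so the two equations are equivalent.

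If $\Psi$ and $\widetilde\Psi$ have the same law, \eqref{eq:max} reads $\E[e^{-sM(\Psi)}]=\frac{\lambda}{\lambda+s^\alpha}\E[e^{-sM^+(\Psi)}]$. This determines $F^{[d]}$ from $F^{[d-1]}$ on ordered tuples, which suffices for nondecreasing sequences. It holds when the gaps are independent with law $H_\alpha(\lambda)$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:criterion})]
Take $g_n,h_n$ as for \eqref{eq:linear}. Following \cite{RZ20,BT24}, we integrate $h_n$ separately over $U_n$ and $Q_n$.

If $\theta<1$, then $\gamma_nr_{B_n}\to0$ in $\mu_{U_n}$-probability by (A1), (A3) and (A5). With (A6), this gives $\int h_n\,\dd\mu_{U_n}=\widetilde L_n(\bs^+)+o(1)$. If $\theta=1$, the set $U_n$ is negligible.

The densities in (A2) are uniformly integrable, so $\mu_{Q_n}(T^{\tau_n}\in B_n)\to0$. With (A4), we get $\mu_{Q_n}(r_{B_n}>\tau_n)\to1$. On this event $h_n=z_n^{\tau_n}h_n\circ T^{\tau_n}$. Hence (A1)--(A3) and the uniformity in Lemma~\ref{lem:transfer} give $\int h_n\,\dd\mu_{Q_n}=L_n(\bs)+o(1)$. Therefore
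\[
\widetilde L_n(\bs)=(1-\theta)\widetilde L_n(\bs^+)+\theta L_n(\bs)+o(1).
\]
Solving this equation together with \eqref{eq:linear},
\[
L_n(\bs)=\frac{\theta\lambda}{\theta\lambda+s^\alpha}\,\widetilde L_n(\bs^+)+o(1),\qquad
\widetilde L_n(\bs)=\Big(1-\theta+\theta\,\frac{\theta\lambda}{\theta\lambda+s^\alpha}\Big)\widetilde L_n(\bs^+)+o(1).
\]
Without the error terms, these are the recursions for the transforms of the two renewal processes in \eqref{eq:compound}. Induction and Remark~\ref{rem:pp} finish the proof.
\end{proof}

\section{Recurrence for maps with an indifferent fixed point}\label{sec:lsv}

Fix $x\in(0,1]$ and its targets $B_n$.

\subsection{Distortion and mean number of visits}

Let $\mathcal F_K$ be the set of positive Lebesgue probability densities on $[0,1]$ whose logarithm is $K$-Lipschitz. They take values in $[e^{-K},e^K]$.

\begin{lem}\label{lem:distortion}
For every word $w$ and $y\in(0,1]$, we have $|(\log v_w')'(y)|\le(p+1)/y$. If $w$ ends in $2$, then the density $v_w'/\leb[w]$ of $(T^{|w|})_*\leb_{[w]}$ belongs to $\mathcal F_{p+1}$.
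\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:distortion})]
We use induction from the empty word, and the chain rule
\[
(\log v_{wi}')'=\big((\log v_w')'\circ v_i\big)\,v_i'+(\log v_i')'.
\]
For $i=2$ it gives the bound $(p+1)/(1+y)$, which proves both claims for $w2$. For $i=1$, put $\eta:=v_1(y)$, $\zeta:=(2\eta)^p$ and $A:=T'(\eta)=1+(p+1)\zeta$. Then $y=\eta(A-p\zeta)$ and $\eta T''(\eta)=p(p+1)\zeta$, so
\[
y\,|(\log v_{w1}')'(y)|\le y\Big(\frac{p+1}{\eta A}+\frac{T''(\eta)}{A^2}\Big)
=(p+1)\Big(1-\frac{p\zeta}A\Big)\Big(1+\frac{p\zeta}A\Big)\le p+1.\qedhere
\]
\end{proof}

We also have $v_1'\le1$ and $v_2'=1/2$. Hence, for $f\in\mathcal F_K$ and $\delta>0$,
\begin{equation}\label{eq:loglip}
\log\big((f\circ v_w)\,v_w'\big)\ \text{ is Lipschitz on $[\delta,1]$ with constant }K+(p+1)/\delta .
\end{equation}
Such a bound on the logarithm is preserved under convergent sums of positive functions. We take $\delta:=x/2$, so that $B_n\subset[\delta,1]$ for large $n$.

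\begin{lem}\label{lem:mean}
Fix $K$ and $s>0$. Uniformly over probabilities $\nu$ with density in $\mathcal F_K$,
\[
\sum_{t\ge0}z_n^t\,\nu(T^{-t}B_n)\longrightarrow\lambda s^{-\alpha}.
\]
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:mean})]
If $\nu$ has density $f$, then $T^t_*\nu$ has density $f_t:=\sum_{|w|=t}(f\circ v_w)v_w'=\rho\,\widehat T^t(f/\rho)$. By \eqref{eq:pde} and \eqref{eq:abel},
\[
\mu(B_n)\sum_{t\ge0}z_n^tf_t\longrightarrow\lambda s^{-\alpha}\rho\quad\text{a.e.}
\]
By \eqref{eq:loglip} the logarithms of these functions are equicontinuous on $[\delta,1]$, so they converge uniformly there. Integration over $B_n$ proves the claim for $f$. The sum is linear and monotone in $f$, and $\{\log f:f\in\mathcal F_K\}$ is compact in $C[0,1]$. This gives uniformity in $f$.
\end{proof}

\subsection{The Green function}

Put $\theta:=1-1/(T^q)'(x)$ if $x$ has prime period $q$, and $\theta:=1$ otherwise. If $x$ is not a preimage of $0$, put $D:=0$. If $T^kx=1/2$, define $\beta$ by the formula of Theorem~\ref{thm:main} and let $D\ge0$ have the law
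\[
\mathbb P(D>t)=\min(1,\beta\kappa t^{-\alpha}),\qquad t>0.
\]
In particular, $D=0$ at every point when $p=1$.

\begin{prop}\label{prop:green}
For every $s>0$,
\[
G_n(s)=\sum_{t\ge0}z_n^t\,\leb_{B_n}(T^{-t}B_n)\longrightarrow G(s):=\frac1\theta+\lambda s^{-\alpha}\,\E[e^{-sD}].
\]
\end{prop}

\begin{proof}[Proof (of Proposition \ref{prop:green})]
Partition $B_n$ into cylinders $[w]$ with $w$ ending in $2$. If $x$ is not a preimage of $0$, take $B_n$ itself. Otherwise take the cylinders $[\omega1^i2]$, $i\ge n$. Set $\tau_n:=|w|$ on each piece $[w]$. On each piece, the law of $T^{\tau_n}$ has density in $\mathcal F_{p+1}$ by Lemma~\ref{lem:distortion}. So Lemma~\ref{lem:mean} counts the visits at times $t\ge\tau_n$, and
\[
G_n(s)=S_n+\big(\lambda s^{-\alpha}+o(1)\big)\int z_n^{\tau_n}\,\dd\leb_{B_n},
\qquad S_n:=\sum_{t\ge0}z_n^t\,\leb_{B_n}\big(\{t<\tau_n\}\cap T^{-t}B_n\big).
\]
It remains to show that $\gamma_n\tau_n\Rightarrow D$ under $\leb_{B_n}$ and that $S_n\to1/\theta$.

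\smallskip
\emph{Case 1: $x$ is not a preimage of $0$.} Here $B_n=[w]$, where $w$ consists of $\ell$ blocks of the form $1^j2$, and $\ell\to\infty$ with $n$. The intervals $[1^j2]$ are disjoint and their lengths decrease with $j$, so $\leb[1^j2]\le1/(j+1)$. By Lemma~\ref{lem:distortion}, $(j+1)\sup v_{1^j2}'\le e^{p+1}$. Use this bound for one block and the bound $1/2$ on the derivatives of the others. Summing over the blocks,
\[
|w|\,\leb[w]\le e^{p+1}\,\ell\,2^{1-\ell}\longrightarrow0.
\]
Since $a(N)=o(N)$, \eqref{eq:scale} gives $\gamma_n=o(\mu(B_n))$, and $\mu(B_n)\sim\rho(x)\leb(B_n)$. Thus $\gamma_n\tau_n\to0$.

Let $t<|w|$. The set $B_n\cap T^{-t}B_n$ is null unless $w_t\cdots w_{|w|-1}$ is a prefix of $w$, and then it equals $v_{x_0\cdots x_{t-1}}(B_n)$. In that case the $t$-th term of $S_n$ is at most $2^{-c(t)}$, where $c(t)$ is the number of $2$'s in $x_0\cdots x_{t-1}$. As $w$ ends in $2$, such an overlap forces $x_tx_{t+1}\cdots$ to begin with the same block $1^j2$ as $x_0x_1\cdots$. Distinct times with this last property have distinct values of $c(t)$. The terms of $S_n$ are therefore dominated by a summable sequence independent of $n$.

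Now fix $t$. If $T^tx\ne x$, the $t$-th term vanishes for large $n$, because $T^t$ is continuous at $x$. If $T^tx=x$, the overlap occurs and the term tends to $1/(T^t)'(x)$. By dominated convergence,
\[
S_n\longrightarrow\sum_{t\ge0:\;T^tx=x}\frac1{(T^t)'(x)}=\frac1\theta .
\]

\emph{Case 2: $T^kx=1/2$.} Put $m:=|\omega|=k+1$. The map $T^k$ sends $[\omega1^i]$ diffeomorphically onto $[21^i]=Y\cap\{r_Y>i\}$, and these intervals shrink to $x$ and to $1/2$. Hence $\mu[\omega1^i]/\mu[21^i]\to\beta$. Invariance of $\mu$ shows that $\beta\le1$, and (F2) gives $a(i)\mu[\omega1^i]\to\beta\kappa$. For every $i\ge0$,
\[
\leb_{B_n}(\tau_n>m+i)=\min\big(1,\leb[\omega1^i]/\leb(B_n)\big).
\]
Take $t>0$ and $i=\lfloor t/\gamma_n\rfloor-m$. By continuity of $\rho$ and \eqref{eq:scale},
\[
\frac{\leb[\omega1^i]}{\leb(B_n)}\sim\frac{a(i)\,\mu[\omega1^i]}{a(i)\,\mu(B_n)}\longrightarrow\beta\kappa t^{-\alpha}.
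\]
Thus $\gamma_n\tau_n\Rightarrow D$.

The term $t=0$ of $S_n$ equals $1$. Suppose that $y\in B_n$ and $T^ty\in B_n$ with $0<t<\tau_n(y)$. Then $y_{t+m-1}=2$ and $T^{t+m}y\in[1^n]$. The first $2$ in the itinerary of $y$ after position $m-1$ is at position $\tau_n-1$, so $\tau_n\le t+m<\tau_n+m$. The density of $T^{\tau_n}$ under $\leb_{B_n}$ is at most $e^{p+1}$. Therefore
\[
0\le S_n-1\le e^{p+1}\sum_{j=0}^{m-1}\leb(T^{-j}[1^n])\longrightarrow0,
\]
since $m$ is fixed and $[1^n]$ shrinks to $\{0\}$.
\end{proof}

\subsection{From the Green function to the point processes}

\begin{prop}\label{prop:renewal}
We have $N_{B_n}^\gamma\xRightarrow{\mathcal L(\mu)}\DRPP(V,W)$ and $N_{B_n}^\gamma\xRightarrow{\mu_{B_n}}\RPP(W)$, where
\begin{equation}\label{eq:VW}
\E[e^{-sV}]=\frac{\lambda s^{-\alpha}}{G(s)},\qquad \E[e^{-sW}]=1-\frac1{G(s)}.
\end{equation}
\end{prop}

\begin{proof}[Proof (of Proposition \ref{prop:renewal})]
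The set $\bigcup_K\mathcal F_K$ is $L^1$-dense among probability densities, and $\mu_{B_n}-\leb_{B_n}\to0$ in total variation. So we may assume that the initial law $\nu$ either has a fixed density in some $\mathcal F_K$ or is $\leb_{B_n}$ (in which case put $K=0$). Write $B_n=[w]$ and $\varepsilon_n:=(K+(p+1)/\delta)\leb(B_n)\to0$.

Let $A$ be a union of cylinders $[uw]$ with $|u|=t$. The image of $\nu|_A$ under $T^t$ lives on $B_n$, with density $\sum_u(\frac{\dd\nu}{\dd\leb}\circ v_u)\,v_u'$. By \eqref{eq:loglip}, this density varies by a factor of at most $e^{\varepsilon_n}$. This applies to $\nu=\leb_{B_n}$ too, because its density is constant on each $[uw]$. So for measurable $\psi:B_n\to[0,1]$,
\begin{equation}\label{eq:forget}
\int_A\psi\circ T^t\,\dd\nu=e^{\pm\varepsilon_n}\,\nu(A)\int\psi\,\dd\leb_{B_n},
\end{equation}
where $e^{\pm\varepsilon}$ denotes a factor in $[e^{-\varepsilon},e^{\varepsilon}]$.

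Lemma~\ref{lem:last} with $g=1$ reads
\[
z_n^{r_{B_n}}=\sum_{t\ge1}z_n^t\,\big(\mathbf 1_{B_n}(1-z_n^{r_{B_n}})\big)\circ T^t .
\]
On $B_n$, including the term $t=0$ makes the sum equal to $1$. Integrate these identities, using \eqref{eq:forget} with $A=T^{-t}B_n$. With $\varphi_n:=\int z_n^{r_{B_n}}\,\dd\leb_{B_n}$, we get
\[
1=e^{\pm\varepsilon_n}(1-\varphi_n)\,G_n(s),\qquad
\int z_n^{r_{B_n}}\,\dd\nu=e^{\pm\varepsilon_n}(1-\varphi_n)\sum_{t\ge1}z_n^t\,\nu(T^{-t}B_n).
\]
By Proposition~\ref{prop:green}, $\varphi_n\to1-1/G(s)$. For $\nu$ with fixed density we have $\nu(B_n)\to0$, so Lemma~\ref{lem:mean} gives $\int z_n^{r_{B_n}}\,\dd\nu\to\lambda s^{-\alpha}/G(s)$. Both limits tend to $1$ as $s\downarrow0$. By the continuity theorem for Laplace transforms, \eqref{eq:VW} defines finite random variables $V$ and $W\not\equiv0$. They are the limits in law of $\gamma_nr_{B_n}$ under the fixed $\nu$ and under $\leb_{B_n}$, respectively.

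Finally, the event $A=\{r_{B_n}^{(1)}=t_1,\dots,r_{B_n}^{(d)}=t_d\}$ is contained in $T^{-t_d}B_n$ and depends only on the first $t_d+|w|$ letters. So \eqref{eq:forget} applies with $t=t_d$. Given all earlier gaps, the law of the next gap is thus within a factor $e^{\pm\varepsilon_n}$ of the law of $r_{B_n}$ under $\leb_{B_n}$. The rescaled gaps therefore converge to independent variables, and all but possibly the first have the law of $W$. Remark~\ref{rem:pp} concludes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof (of Theorem \ref{thm:main})]
We only have to recognize the laws \eqref{eq:VW}. In cases (i) and (iii) we have $D=0$, so
\[
\E[e^{-sV}]=\frac{\theta\lambda}{\theta\lambda+s^\alpha},\qquad
\E[e^{-sW}]=1-\theta+\theta\,\frac{\theta\lambda}{\theta\lambda+s^\alpha}.
\]
These are the transforms of $H_\alpha(\theta\lambda)$ and $W_{\alpha,\theta}(\theta\lambda)$, and $\theta=1$ in case (iii).

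In case (ii), write $G_\beta,V_\beta,W_\beta$ to show the dependence on $\beta$. The value $\beta=1$ occurs at $x=1/2$. The delay $D$ has the law of $\beta^{1/\alpha}d_\alpha\Pi$, where $\mathbb P(\Pi>y)=y^{-\alpha}$ for $y\ge1$. Integration by parts gives
\[
\E[e^{-\sigma\Pi}]=e^{-\sigma}-\sigma\int_1^\infty y^{-\alpha}e^{-\sigma y}\,\dd y
=e^{-\sigma}+\sigma\int_0^1y^{-\alpha}e^{-\sigma y}\,\dd y-\Gamma(1-\alpha)\sigma^\alpha .
\]
Take $\sigma=d_\alpha s$ and use $\lambda\,\Gamma(1-\alpha)\,\kappa=1$. Then
\[
G_1(s)=\lambda s^{-\alpha}\Big(e^{-d_\alpha s}+d_\alpha s\int_0^1y^{-\alpha}e^{-d_\alpha sy}\,\dd y\Big),
\]
so $V_1$ and $W_1$ have the laws $\mathfrak J_\alpha$ and $\widetilde{\mathfrak J}_\alpha$ of \eqref{eq:J}.

Thinning $\DRPP(V_1,W_1)$ or $\RPP(W_1)$ with probability $\beta$ leaves the gaps independent, and adds to each one a geometric number of copies of $W_1$. This multiplies both transforms by $\beta/(1-(1-\beta)\E[e^{-sW_1}])$. They become
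\[
\frac{\beta\lambda s^{-\alpha}}{1+\beta(G_1(s)-1)}\qquad\text{and}\qquad 1-\frac1{1+\beta(G_1(s)-1)}.
\]
Rescaling by $\beta^{1/\alpha}$ replaces $s$ with $\beta^{1/\alpha}s$. By the definition of $G$, we have $1+\beta\big(G_1(\beta^{1/\alpha}s)-1\big)=G_\beta(s)$. The resulting transforms are therefore those of $V_\beta$ and $W_\beta$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The hitting time laws at the neutral fixed point, which are the starting point of \cite{BT24} for preimages of $0$, are here a consequence. Outside $T^{-1}[1^n]$ we have $r_{[1^n]}=r_{[21^n]}+1$. Theorem~\ref{thm:main} at $x=1/2$ thus shows that $\gamma(\mu[21^n])\,r_{[1^n]}$ converges to $\mathfrak J_\alpha$ for $p>1$, and to the exponential law for $p=1$. For these neighborhoods and with this normalization, these are the limit laws of \cite{Zwe08} and \cite{CG93,CI95}.

The reduction to a first moment relies on \eqref{eq:forget}, that is, on the fact that each branch of a return to a cylinder covers the whole cylinder. This fails for general intervals, and Section~\ref{sec:lsv} makes no claim about them. Theorems~\ref{thm:duality} and~\ref{thm:criterion} need no such structure.

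\end{document}
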